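# Lie's class one theorem from two hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lie's theorem that a compatible regular system of PDEs of class one can be integrated by ODEs. The proof works in the smooth category, with any numbers of independent and dependent variables, and gives one formula for all local solutions. We also prove Kruglikov's criterion for integration in closed form without Laplace transformations. Of his criterion for integration in quadratures, we prove one implication and show that the other is false.

## 1. Introduction

A compatible system has *class one* if its symbols $g_k$ are one-dimensional for large $k$. Equivalently, it has a single characteristic, counted with multiplicity. Kruglikov [K] states the following main results.

- **A (Lie's theorem).** A compatible regular system of class one can be locally integrated via ODEs.
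- **B1.** It is integrable in closed form if and only if it is linearizable by an internal transformation.
- **B2.** It is integrable in quadratures if and only if it has a transitive solvable Lie algebra of internal symmetries.

### Previous proofs

Statement A goes back to Lie [L], whose argument is described in [K] as sketchy. Related classical work includes the theory of Pfaffian systems of character one, due to von Weber and Cartan (see [Ku]), and Cartan's treatment of two second order equations [C1].

The simplest proof of A in full generality that I know is the one in [K, §§1.1–1.2]. It has five steps:

1. Prolong the system until it is involutive.
2. Use the characteristic covector $p$ to write $g_k=\langle p^k\otimes v\rangle$.
3. Compute bracket pairings, and correct a lift of $p^\perp$ to a distribution of Cauchy characteristics.
4. Integrate this distribution and pass to its leaf space.
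5. Solve an underdetermined ODE on the leaf space.

The proof of B1 in [K] quotes Cartan's theorem on closed form solutions [C2] (see also [MR]), the Goursat normal form, and the theory of generalized Laplace transformations developed in [K′]. For B2, only sufficiency is argued in [K].

### What is new

**Statement A** is proved in Section 2, which is independent of the rest of the paper. Steps 1–3 are replaced by one observation: *if a skew form vanishes on two distinct hyperplanes, their intersection lies in its kernel.* Compatibility supplies the two hyperplanes. Cauchy's classical method of characteristics then gives the solutions directly.

The proof uses no involutivity, characteristic variety, structure theory of the symbol, Frobenius theorem or quotient manifold. Its hypothesis involves only one prolongation. Its conclusion is an explicit bijection between the solutions through a given jet and the functions of one variable.

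**Statement B1** is proved in Section 3 without quoting any of the three results above. A few lines about commuting vector fields replace the Laplace transformations. As in [K], the statement concerns generic points.

**Statement B2** cannot be proved as stated, because its "only if" part is false. Section 4 proves the "if" part and gives a counterexample to the converse, with one unknown function on the plane.

Everything below is smooth and local.

## 2. Lie's theorem

### The hypothesis

Let $J^k$, $k\ge1$, be the space of $k$-jets of vector-valued functions $u(x^1,\dots,x^n)$. Let $\theta$ be the column of contact forms
$$\theta_\sigma=du_\sigma-\sum_i u_{\sigma+1_i}\,dx^i,\qquad |\sigma|<k .$$
A system is a submanifold $E\subset J^k$. Its *Cartan distribution* and its *symbol* are
$$C=TE\cap\ker\theta,\qquad g=C\cap\ker dx .$$
We identify a solution with the graph of its $k$-jet. So a solution is an $n$-dimensional submanifold of $E$, tangent to $C$, on which the $x^i$ are coordinates.

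A $(k+1)$-jet $b$ over $a\in E$ determines an $n$-plane $H_b\subset T_aJ^k$, the tangent plane to the $k$-jet graph of any function with jet $b$. Both $\theta$ and $d\theta$ vanish on $H_b$, because they vanish on that graph. Different jets give different planes. By definition, $b$ lies in the prolongation $E^{(1)}$ when $H_b\subset T_aE$.

We assume only the following.

> **(H)** At every $a\in E$ we have $\dim g_a=1$, and at least two points of $E^{(1)}$ lie over $a$.

A compatible regular system of class one satisfies (H) when written at a high enough order $k$. Indeed, compatibility says that $E^{(1)}\to E$ is an affine bundle modelled on $g_{k+1}$, and class one says that $\dim g_k=\dim g_{k+1}=1$.

### The proof

Let $\Omega=d\theta|_C$, a vector-valued skew form. Its kernel is $\Pi=\{v\in C:\Omega(v,\cdot)=0\}$.

**Lemma 1.** *$C$ has rank $n+1$ and $\Pi$ has rank $n-1$. Moreover, $\Pi_a\subset H_b$ for every $b\in E^{(1)}$ over $a$.*

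*Proof.* Since $dx$ is an isomorphism on $H_b$, we have $C_a=H_b\oplus g_a$. Take a second point $b'\in E^{(1)}$ over $a$. The hyperplanes $H_b$ and $H_{b'}$ span $C_a$, and $\Omega$ vanishes on each. Hence the $(n-1)$-dimensional space $H_b\cap H_{b'}$ lies in $\Pi_a$.

If $0\ne v\in g_a$ and $\xi_i\in C_a$ projects to $\partial_{x^i}$, then $d\theta_\sigma(\xi_i,v)=du_{\sigma+1_i}(v)$. This is nonzero for some $\sigma$ and $i$. So $\Omega\neq0$, and its kernel has codimension at least two. Therefore $\Pi_a=H_b\cap H_{b'}$. ∎

Being kernels of constant rank, $C$ and $\Pi$ are smooth. The next lemma is the classical basis of the method of characteristics.

**Lemma 2.** *Let $\Delta=\ker\vartheta$ be a distribution, where $\vartheta$ is a column of 1-forms. Let $X$ be a section of $\Delta$ such that $d\vartheta(X,\cdot)$ vanishes on $\Delta$, or equivalently $[X,\Delta]\subset\Delta$. Then the flow $e^{tX}$ preserves $\Delta$.*

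*Proof.* The forms $L_X\vartheta=d\vartheta(X,\cdot)$ vanish on $\Delta$, so $L_X\vartheta=M\vartheta$ for a smooth matrix $M$. For $v\in\Delta$, the function $\vartheta(e^{tX}_*v)$ therefore solves a homogeneous linear ODE with initial value zero. ∎

Fix $a\in E$. By Lemma 1, $dx$ is injective on $\Pi$. Number the variables so that $dx^2,\dots,dx^n$ is a coframe of $\Pi$ near $a$, and let $X_2,\dots,X_n$ be the dual frame.

Choose a jet coordinate $w$ of order $k$ with $dw|_g\ne0$. Then $dx^1,\dots,dx^n,dw$ is a coframe of $C$. Let $D_1,\dots,D_n,V$ be the dual frame. All these fields are obtained from the equations by differentiation and linear algebra.

**Theorem 1 (statement A).** *Assume (H). For a germ $h$ of a function of one variable at $x^1(a)$, put $X_1=D_1+h(x^1)V$. Then*
$$\Phi_h(t_1,\dots,t_n)=e^{t_nX_n}\circ\dots\circ e^{t_2X_2}\circ e^{t_1X_1}(a)$$
*parametrizes a germ of a solution through $a$. Every such germ arises from exactly one $h$.*

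*Proof.* The vector $\partial\Phi_h/\partial t_i$ is a value of $X_i$, transported by the flows of $X_{i+1},\dots,X_n$. By Lemma 2 it lies in $C$. At $t=0$ the vectors $dx(X_1),\dots,dx(X_n)$ are independent. So $\Phi_h$ parametrizes a solution.

Conversely, let $S$ be a solution through $a$. Consider the curve in $S$ over the line through $x(a)$ parallel to the $x^1$-axis. Its velocity is $D_1+(\partial w/\partial x^1)V$, so it is the trajectory of $X_1$ for exactly one $h$. The tangent planes of $S$ have the form $H_b$, so $X_2,\dots,X_n$ are tangent to $S$ by Lemma 1. Hence $\Phi_h$ takes values in $S$ for this $h$ and for no other. ∎

**Example.** For Cartan's system $u_{xx}=w$, $u_{xy}=w^2/2$, $u_{yy}=w^3/3$, the prolongation is $w_y=ww_x$. The planes $H_b$ are $\langle D_x+\lambda V,\ D_y+w\lambda V\rangle$, $\lambda\in\mathbb R$. Any two of them meet in the line spanned by $X_2=D_y-wD_x$.

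## 3. Integration in closed form

An *internal equivalence* is a diffeomorphism that matches the Cartan distributions. The *derived flag* of a distribution $\Delta$ is
$$\Delta^0=\Delta,\qquad \Delta^{i+1}=\Delta^i+[\Delta^i,\Delta^i].$$
As in [K, §3.2], we assume that all the $C^i$ have constant rank. This holds near every point of a dense open set. By Lemma 2, the flows of sections of $\Pi$ preserve each $C^i$, so
$$[\Pi,C^i]\subset C^i. \tag{1}$$

Let $N_{q,m}$ be the space with coordinates $s\in\mathbb R^{n-1}$, $t$, $y_0,\dots,y_q$ and $c\in\mathbb R^m$, equipped with the distribution
$$G=\Big\langle \partial_s,\ \ \partial_t+\sum_{i<q}y_{i+1}\partial_{y_i},\ \ \partial_{y_q}\Big\rangle .$$
The ranks of the $G^i$ grow by one until $G^q=\ker dc$, and then stop growing. The distribution $G$ is spanned by the tangent planes of the *graphs*
$$(s,t)\mapsto\big(s,t,f(t),f'(t),\dots,f^{(q)}(t),c\big).$$

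Suppose a formula expresses solutions $(x,u)$ through $s$, $t$, constants $c$, and finitely many derivatives of an arbitrary function $f(t)$. By the chain rule, it expresses their $k$-jets in the same way. We therefore define a *closed formula* to be a map $\Psi$ from an open set $O\subset N_{q,m}$ to $E$ with $\Psi_*G\subset C$. It yields a solution germ wherever $x\circ\Psi$ is a local diffeomorphism on a graph.

The system is *integrable in closed form* if some closed formula yields all solution germs whose $l$-jets are close enough to that of one solution germ, for some $l$.

**Theorem 2 (statement B1).** *Under these assumptions the following are equivalent.*

- (a) *$E$ is integrable in closed form.*
- (b) *$\operatorname{rank}C^{i+1}\le\operatorname{rank}C^i+1$ for all $i$.*
- (c) *Near every point of a dense open set, $E$ is internally equivalent to an open subset of some $N_{d,m}$.*
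- (d) *Some nonempty open subset of $E$ is internally equivalent to an open subset of a linear system satisfying (H).*

*Proof.* **(d)⇒(b).** We may assume that $E$ is linear, that is, an affine subbundle of $J^k\to\mathbb R^n$. The components of $D_1$ and $V$ along the fibres are the unique solutions of linear equations whose matrix depends only on $x$. The right sides are affine in the $u_\sigma$ for $D_1$, and constant for $V$.

Consequently each field $V_i=(\operatorname{ad}D_1)^iV$ is vertical, with coefficients depending only on $x$. So the $V_i$ commute. By (1) and induction,
$$C^i=\Pi+\langle D_1,V_0,\dots,V_i\rangle .$$

**(a)⇒(b).** We first show that $\Psi_*G^q\not\subset C$ somewhere. Suppose otherwise. Then, for fixed $c$, the pullbacks of $\theta$ and $d\theta$ vanish. Since $\Omega\ne0$, the map $\Psi$ has rank at most $n$ for fixed $c$.

Near a point where $\Psi$ yields a solution, $(x\circ\Psi,c)$ is a submersion, and the rank bound shows that $\Psi$ factors through it. So the germs that $\Psi$ yields lie in countably many smooth $m$-parameter families. Their derivatives $(\partial_{x^1}^iw)_{1\le i\le m+1}$ at a fixed base point then form a null set in $\mathbb R^{m+1}$. But adding small polynomials to $h$ in Theorem 1 makes these derivatives fill an open set. This is a contradiction.

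We now compare the two derived flags, in the spirit of [C2, MR]. The Lie bracket induces pointwise surjections $\kappa_i:\Lambda^2C^i\to C^{i+1}/C^i$. By (1), $\kappa_i(\Pi,\cdot)=0$. If $\Psi_*G^r\subset C^i$ throughout $O$, then for sections $A,B$ of $G^r$,
$$\Psi_*[A,B]\equiv\kappa_i(\Psi_*A,\Psi_*B)\pmod{C^i}. \tag{2}$$
Indeed, a 1-form $\alpha$ annihilating $C^i$ takes the value $-d\alpha(\Psi_*A,\Psi_*B)$ on both sides.

Let $j<q$ be the largest index with $\Psi_*G^j\subset C$ throughout $O$. By (2), $\Psi_*G^{j+i}\subset C^i$ for all $i$. Work at a point where $\Psi_*G^{j+1}\not\subset C$. There $\kappa_0$ is nonzero on $\Psi_*G^j$. Since $C/\Pi$ has rank two, we obtain the case $i=0$ of
$$\Psi_*G^{j+i}+\Pi=C^i .$$
If this equality holds for $i$, then (2) shows that $\Psi_*$ maps $G^{j+i+1}/G^{j+i}$ onto $C^{i+1}/C^i$. This gives both the equality for $i+1$ and the bound in (b).

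**(b)⇒(c).** This is the classical de-prolongation argument of von Weber and Cartan [C2], included for completeness. It suffices to find the required coordinates somewhere in each open set, so we may move the base point slightly.

If $Y$ is a nowhere zero section of a distribution $\Delta$ with $[Y,\Delta]\subset\Delta$, straighten it to $\partial_r$. Lemma 2 gives $\Delta=\langle\partial_r\rangle\oplus\bar\Delta$, where $\bar\Delta$ is a distribution on the slice $r=0$. Doing this $n-1$ times gives $C=\langle\partial_s\rangle\oplus\Delta$, where $\Delta$ has rank two and satisfies (b).

Let $d$ be the first index with $\Delta^d=\Delta^{d+1}$. We show by induction on $d$ that, in suitable coordinates $(t,y_0,\dots,y_d,c)$,
$$\Delta=\langle T_d,\partial_{y_d}\rangle,\qquad T_d=\partial_t+\sum_{i<d}y_{i+1}\partial_{y_i}.$$
For $d=0$ this is the Frobenius theorem.

For $d\geq1$, write $\Delta^1=\Delta\oplus\langle Z\rangle$. The bundle map $A\mapsto[A,Z]$ sends $\Delta$ onto $\Delta^2/\Delta^1$, which has rank at most one. So its kernel has a nowhere zero section $Y$, and $[Y,\Delta^1]\subset\Delta^1$. Splitting off $Y=\partial_r$ gives $\Delta^1=\langle\partial_r\rangle\oplus\bar\Delta$. Here $\bar\Delta$ has rank two, satisfies (b), and stabilizes at index $d-1$.

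By induction, $\bar\Delta=\langle T_{d-1},\partial_{y_{d-1}}\rangle$. Thus
$$\Delta=\langle\partial_r,\ \alpha T_{d-1}+\beta\,\partial_{y_{d-1}}\rangle$$
for some functions $\alpha,\beta$. As $\Delta$ is nowhere integrable, $\alpha$ cannot vanish on an open set. For the same reason, where $\alpha\neq0$, the function $y_d=\beta/\alpha$ satisfies $\partial_ry_d\ne0$. Using $y_d$ as a coordinate in place of $r$ completes the induction.

**(c)⇒(d).** We have $d\ge1$ because $\Omega\neq0$. The space $N_{d,m}$ is the linear system $\partial_sy=0$, $\partial_sc=0$, $\partial_tc=0$ for unknowns $y$ and $c$, written at order $d$.

**(c)⇒(a).** The equivalence is itself a closed formula. By Theorem 1, the tangent planes of the solutions through a point span $C$. So $dt\ne0$ on one of these solutions, and hence on all solutions with nearby $(k+1)$-jets. Such a solution is tangent to $\Pi=\langle\partial_s\rangle$, so $(s,t)$ are coordinates on it. Being tangent to $G$, it is a graph. ∎

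**Remark.** If $E$ has one unknown, the linear system in (d) can also be chosen with one unknown.

First, $d\ge k$. We have $d\theta_\sigma=\sum_i dx^i\wedge\theta_{\sigma+1_i}$ for $|\sigma|<k-1$, so $\theta_\sigma$ annihilates $C^i$ when $|\sigma|<k-i$. If $d<k$, then $\theta_0$ annihilates the integrable distribution $C^d$. Successively, so does every $\theta_{\sigma+1_i}=d\theta_\sigma(D_i,\cdot)$ with $|\sigma|<k-1$. This forces $C=C^d$, contradicting $\Omega\ne0$.

Next, $n+1+d+m=\dim E\le\dim J^{k-1}+1$. So there are at least $d+m$ monomials in $(s,t)$ of degree less than $d$. Choose $m$ of them, $\mu_1,\dots,\mu_m$, that are not among $1,t,t^2,\dots$, taking lowest degrees first. Impose $u_\sigma=0$ for every monomial $x^\sigma$ of degree at most $d$ other than $\mu_1,\dots,\mu_m,1,t,\dots,t^d$. Taking the $d$-jet of $u=f(t)+\sum c_i\mu_i$ identifies $N_{d,m}$ with this scalar linear system.

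## 4. Integration in quadratures

As usual, *by quadratures* means by finitely many elementary operations, differentiations, inversions of functions and integrations of closed 1-forms. An *internal symmetry* is a vector field on $E$ whose flow preserves $C$.

### Sufficiency

We use Lie's classical integration method. The proof below is the standard one; compare [CFG].

**Lemma 3.** *Let $\Delta$ be an integrable distribution on $N$, preserved by a finite-dimensional solvable Lie algebra $\mathfrak s$ of vector fields. If $\Delta+\mathfrak s=TN$, the leaves of $\Delta$ can be found by quadratures.*

*Proof.* Put $\Delta'=\Delta+[\mathfrak s,\mathfrak s]$. It is preserved by the flows of $\mathfrak s$. It is also preserved by the flows of sections of $\Delta$, which change elements of $\mathfrak s$ only by sections of $\Delta$. Together these flows act locally transitively, so $\Delta'$ has constant rank.

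Choose $\xi_1,\dots,\xi_r\in\mathfrak s$ forming a frame of $TN/\Delta'$. All brackets among the $\xi_i$ and the sections of $\Delta'$ lie in $\Delta'$, so the dual 1-forms are closed. Integrating them gives the leaves of $\Delta'$. On each leaf, repeat with $[\mathfrak s,\mathfrak s]$ in place of $\mathfrak s$. By solvability the process ends at $\Delta$. ∎

**Theorem 3 (B2, "if").** *Assume (H). If a finite-dimensional solvable algebra $\mathfrak s$ of internal symmetries spans $TE$, then all local solutions can be found by quadratures from one arbitrary function.*

*Proof.* Let $\Gamma$ be the local Lie group of $\mathfrak s$, acting on $E$ on the right. Its left- and right-invariant fields $\xi^L,\xi^R$ are explicit in terms of the matrices $e^{t\operatorname{ad}\xi}$. Fix $a\in E$. The map $\rho(\gamma)=a\cdot\gamma$ is a submersion. Choose $A,B\in\mathfrak s$ whose values at $a$ are $D_1$ and $V$.

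Lemma 3 gives three things by quadratures.

1. *The leaves of $\Pi$.* The flows of its sections preserve $C$, and hence $\Pi$, so it is integrable. Use the symmetries $\mathfrak s$.
2. *The map $\rho$.* Its graph is a leaf of the distribution on $\Gamma\times E$ spanned by the fields $(\xi^L,\xi)$. Use the symmetries $(\xi^R,0)$. The spanning condition holds because $\mathfrak s$ spans $TE$.
3. *For any $f(t)$, the solution of $\gamma'=A^R+f(t)B^R$ with $\gamma(0)=e$.* Use the line field $\langle\partial_t+A^R+fB^R\rangle$ on $\mathbb R\times\Gamma$ and the symmetries $\xi^L$.

We have $\rho_*\xi^R(\gamma)=\gamma_*\xi(a)$, and $\gamma$ preserves $C$. So the curve $\rho(\gamma(t))$ is tangent to $C$, with initial velocity $D_1+f(0)V$. As in the proof of Theorem 1, the leaves of $\Pi$ through this curve sweep out a solution.

Every solution $S$ through $a$ arises in this way. Indeed, $TS$ is a hyperplane in $C$, and it does not contain $\rho_*B^R$ near $e$. So there is a unique function $\varphi$ on $\rho^{-1}(S)$ for which $A^R+\varphi B^R$ is tangent to $\rho^{-1}(S)$. Take for $f$ the values of $\varphi$ along the trajectory from $e$. ∎

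In [K, §1.3] the hypothesis takes another form: a separate transversal solvable group is assumed for each integration. Each of those integrations is then directly an instance of Lemma 3.

### Failure of necessity

**Theorem 4.** *Let $F(t,y_0,y_1,w)=w^7+w^5+tw^4+y_0w^3+y_1w^2$. In the region $F_w\ne0$, the system*
$$u_{ss}=0,\qquad u_t-s\,u_{st}=F(t,u_s,u_{st},u_{sttt})$$
*is compatible, regular, of class one, and integrable by one quadrature. On no open subset, at any order $k\ge4$, does it have a transitive algebra of internal symmetries, or even one transversal to $C$.*

*Proof.* The general solution is
$$u=s\,y(t)+z(t),\qquad z=\int F(t,y,y',y''')\,dt,$$
with $y$ arbitrary.

Write $y_i=y^{(i)}$ and $w=y_3$. Modulo $u_{ss}=0$ and its derivatives, a $k$-jet consists of
$$s,\quad t,\quad y_0,\dots,y_{k-1},\quad z,\dots,z^{(k-1)},\quad z^{(k)}+sy_k.$$
The second equation and its derivatives determine $z',\dots,z^{(k-3)}$. Since $z^{(i)}=F_w\,y_{i+2}+\cdots$ for $i\geq2$, the last three entries can be replaced as coordinates by $y_k,y_{k+1},y_{k+2}$.

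Thus at order $k\ge4$ the system has coordinates $(s,t,z,y_0,\dots,y_{k+2})$, and every point is the jet of a solution. The symbol is spanned by $\partial_{y_{k+2}}$. So the system is compatible, regular and of class one, with
$$C=\langle\partial_s,\ T,\ \partial_{y_{k+2}}\rangle,\qquad T=\partial_t+\sum_{i\le k+1}y_{i+1}\partial_{y_i}+F\partial_z .$$

Work on the dense set where $F_{ww}\ne0$. The derived flag first adds $\partial_{y_{k+1}},\dots,\partial_{y_3}$, one at a time. It next adds $\partial_{y_2}+F_w\partial_z$, and then both $\partial_z$ and $\partial_{y_1}$. Hence
$$C^{k-1}=\ker(dy_0-y_1dt,\ dy_1-y_2dt,\ dy_2-w\,dt,\ dz-F\,dt),$$
$$C^{k+1}=\ker(dy_0-y_1dt).$$

Let $\xi$ be a local internal symmetry. Put $\tau=\xi(t)$, $\eta_i=\xi(y_i)$ and $\zeta=\xi(z)$. The field $\xi$ preserves $C^{k+1}$, and hence its distribution of Cauchy characteristics, which is $\ker(dt,dy_0,dy_1)$. So $\tau,\eta_0,\eta_1$ depend only on $t,y_0,y_1$.

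The Lie derivatives along $\xi$ of the four forms defining $C^{k-1}$ vanish on $C^{k-1}$. Evaluating the last one on $\partial_{y_i}$ shows that $\zeta$ is independent of $y_i$ for $i\ge3$. Evaluating all four on $T$ gives
$$\eta_{i+1}=T\eta_i-y_{i+1}T\tau\quad(i\le2),\qquad \xi(F)=T\zeta-F\,T\tau .$$
The first relations give $\eta_3=\alpha w+\beta$, with $\alpha,\beta$ independent of $w$. The last relation becomes
$$(\alpha w+\beta)F_w+\tau w^4+\eta_0w^3+\eta_1w^2=\mu F+(\text{terms affine in }w),$$
where $\mu=\zeta_z-T\tau$ is independent of $w$.

The coefficients of $w^7,w^6,w^5$ give $7\alpha=\mu$, $7\beta=0$ and $5\alpha=\mu$. So $\alpha=\beta=\mu=0$. The coefficients of $w^4,w^3,w^2$ then give $\tau=\eta_0=\eta_1=0$. By continuity this also holds where $F_{ww}=0$.

Every internal symmetry therefore lies in the hyperplane field $\ker(dy_0-y_1dt)$, which also contains $C$. ∎
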